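# When recurrence-time forecasts of a stationary process converge almost surely

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morvai, Yakowitz and Algoet proved that their pattern-matching estimate of the law of $X_0$ given the infinite past converges in mean for every stationary process. They asked whether it converges almost surely. We give a necessary and sufficient condition on its parameters for universal almost sure convergence, on any Polish alphabet. The usual parameters fail for a generic ergodic process. Other parameters give almost sure convergence from a record whose length is nearly linear in the sample size. We also determine the deterministic sets of times along which universal forward estimation is possible, and we answer negatively a question of Morvai and Weiss on stopping times of density one.

## 1. Introduction

### 1.1 The estimate

Let $\mathcal X$ be a Polish space with at least two points. Let $(X_t)$ be the coordinate process on $\mathcal X^{\mathbb Z}$, $T$ the left shift, and $\mathcal M$ the set of stationary laws. Write $X_s^t=(X_s,\dots,X_t)$ and $X^-=X_{-\infty}^{-1}$. Logarithms are to base 2 unless a base is shown.

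A **schedule** is a sequence $(\Pi_k,\ell_k,J_k)_{k\ge1}$ with the following properties.

- The $\Pi_k$ are finite Borel partitions of $\mathcal X$ with at least two atoms. Each refines the preceding one, and together they generate the Borel sets.
- The sequences $\ell_k$ and $J_k$ consist of positive integers and are nondecreasing and unbounded.

Let $\mathcal B$ be the countable field generated by the partitions. Fix two points of $\mathcal X$ in different atoms of $\Pi_1$, and call them $0$ and $1$.

For given $k$, the *context* at time $t$ is the list of $\Pi_k$-atoms containing $X_{t-\ell_k},\dots,X_{t-1}$. Let $\tau_1<\tau_2<\cdots$ be the integers $t>0$ for which the context at time $-t$ equals the context at time $0$. The estimate of [12] is
$$\hat P_k=\frac1{J_k}\sum_{j=1}^{J_k}\delta_{X_{-\tau_j}}.$$
It uses the last $\lambda_k=\ell_k+\tau_{J_k}$ observations.

### 1.2 Previous results

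The main theorem of Morvai, Yakowitz and Algoet [12, Theorem 1A] says that, for every schedule, every $P\in\mathcal M$ and every $B\in\mathcal B$,
$$\hat P_k(B)\to P(X_0\in B\mid X^-)\tag{1}$$
in $L^1$. Their Theorem 1B deduces the same for integrals of bounded continuous functions. They leave almost sure convergence open, even for finite alphabets. I know of no later answer.

Other estimates are known to converge almost surely: those of Ornstein [14], Algoet [1, 2], and Morvai, Yakowitz and Györfi [13]. The last is also an empirical distribution. For processes of positive entropy, however, collecting its $J$ samples requires a record whose length is a tower of exponentials of height about $J$; see [12, Section I]. Jones, Kohler and Walk [5] proved mean-square consistency for different estimates.

The *forward* problem is to estimate $P(X_n\in\cdot\mid X_0^{n-1})$ from $X_0^{n-1}$, with error tending to zero almost surely.

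- No method does this at all times for all ergodic processes (Bailey [3], Ryabko [16]; see also [4]).
- Morvai [7] did it along data-dependent stopping times, which grow like a tower when the entropy is positive.
- Morvai and Weiss [8] showed that a universal method cannot eventually forecast at every time on every finite-order Markov chain.
- Much denser stopping times are available for restricted classes of processes [9, 11]. Whether a universal method can use stopping times of density one is posed as "an important open problem" in [10, Section 1].

### 1.3 New results

A **stage** of a schedule is a maximal run of indices $k$ on which $(\Pi_k,\ell_k)$ is constant. For the $i$th stage, let

- $m_i$ be its context length;
- $a_i$ be the number of atoms of its partition;
- $b_i=a_i^{m_i}$ be the number of possible contexts;
- $I_i$ be its smallest sample size $J_k$.

Consider two conditions:

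**(C1)** There is an integer $C\ge1$ such that $m_{i+C}\ge b_i$ for all large $i$.

**(C2)** $I_i/\log i\to\infty$.

**Theorem 1.** *For any schedule, the following are equivalent.*

*(a) For every stationary $P$ and every $B\in\mathcal B$, (1) holds almost surely.*

*(b) The same holds for every stationary ergodic $P$.*

*(c) Conditions (C1) and (C2) hold.*

*If (C1) fails, there is a stationary ergodic $P$ under which, almost surely,*
$$\limsup_k\hat P_k(U)=1\quad\text{for every nonempty }U\text{ that is open or belongs to }\mathcal B.\tag{2}$$
*Such laws are generic in the topology of Section 4.1, which for finite $\mathcal X$ is the usual weak topology.*

Here "generic" means that the property holds on a dense $G_\delta$ set.

Suppose that the atoms containing each point shrink to that point in diameter, as they do for interval partitions of $\mathbb R$. Then every open set is an increasing union of members of $\mathcal B$. By the portmanteau theorem, (a) gives almost sure weak convergence of $\hat P_k$ to $P(X_0\in\cdot\mid X^-)$. So Theorem 1B of [12] also holds almost surely under (C1) and (C2).

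Call $\Lambda\subset\mathbb N$ **thin** if
$$\sup_n|\Lambda\cap[n,2^n]|<\infty.$$
For a finite alphabet partitioned into single letters, (C1) says exactly that the set of values of $\ell_k$ is thin. Thus $\ell_k=k$, the choice in [12, Section III], fails *whatever the sample sizes are*. So does $\ell_k=2^k$. On the other hand, if $J_k\ge\ell_k$, then rounding $\ell_k$ down to the tower sequence $1,2,4,16,65536,\dots$ gives universal almost sure convergence.

**Corollary 2.** *For every function $\varphi(k)\to\infty$ there is a schedule with $J_k=k$ such that, for every stationary $P$, almost surely (1) holds and $\lambda_k\le k\varphi(k)$ for all large $k$.*

This bounds the record length per sample, which is the measure of efficiency used in [12]. It does not assert a rate of convergence.

For the forward problem, let $\mathcal X$ be finite. A **scheme** looks at $X_0^{n-1}$ and either abstains or issues a probability vector $f_n$. It is **universal** if, for every stationary ergodic $P$ and every $\varepsilon>0$, almost surely only finitely many of its forecasts satisfy
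$$\max_x|f_n(x)-P(X_n=x\mid X_0^{n-1})|>\varepsilon.$$
Let $\nu(t)$ be the number of forecasts issued up to time $t$, and let $\log^{(j)}$ be the $j$-fold iterated logarithm.

**Theorem 3.** *Let $\mathcal X$ be finite.*

*(i) Let $\Lambda\subset\mathbb N$ be infinite. A universal scheme that forecasts exactly at the times in $\Lambda$ exists if and only if $\Lambda$ is thin. A single shifted version of the estimate of [12] works for every thin $\Lambda$.*

*(ii) For every universal scheme, a generic $P\in\mathcal M$ is ergodic and satisfies, almost surely,*
$$\liminf_{t\to\infty}\frac{\nu(t)}{\log^{(j)}t}=0\qquad\text{for every }j\ge1.$$

In particular, the question in [10] has a negative answer, already for binary processes.

The positive results refine the martingale decomposition in the appendix of [12]. The new point is to bound its remainder by a martingale increment over a *finite* stretch of the past, so that the bounds telescope. The negative results use Baire category in the setting of Parthasarathy [15]. The proof of Theorem 3 also uses the idea, found in [16], that a forecaster cannot know a transition it has not yet seen.

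## 2. A maximal inequality

Fix $P\in\mathcal M$, a partition with $a$ atoms, a context length $\ell$, and a union of atoms $B$. Let $\mathcal F_n$ be generated by the atoms containing $X_{-n},\dots,X_{-1}$. Put
$$Y=1\{X_0\in B\},\qquad g_n=E[Y\mid\mathcal F_n].$$

Define $S\omega=T^{-\tau_1(\omega)}\omega$. On each atom of $\mathcal F_\ell$, this is the first-return map of $T^{-1}$. Hence $S$ is almost everywhere invertible, preserves $P$, and fixes all $\mathcal F_\ell$-measurable functions. Also $S^j=T^{-\tau_j}$.

By Kac's lemma, the integral of $\tau_1$ over each atom of $\mathcal F_\ell$ is at most 1. Since $\tau_J=\sum_{j=0}^{J-1}\tau_1\circ S^j$,
$$E\tau_J\le Ja^\ell.\tag{3}$$

Write $A_JF=J^{-1}\sum_{j=1}^JF\circ S^j$. The estimate of the probability of $B$ from $J$ samples is $A_JY$. The maximal ergodic inequality states that $P(\sup_JA_JF>t)\le EF/t$ for $F\ge0$.

**Proposition 4.** *For integers $M\ge1$ and $L>\ell$, and for $\varepsilon>0$,*
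$$P\Big(\sup_{J\ge M/\varepsilon}|A_JY-g_\ell|>3\varepsilon\Big)\le\frac1{\varepsilon^2}\Big(\|g_L-g_\ell\|_2^2+\frac{2Ma^\ell}{L-\ell}+2e^{-2M\varepsilon^2}\Big).$$

*Proof.* For $0\le j\le M$, let
$$u_j=E[Y\mid\mathcal F_\ell,\,Y\circ S,\dots,Y\circ S^j],\qquad v_j=u_j-g_\ell.$$
Let $F=\{\ell+\tau_M\le L\}$. On $F$, all the conditioning variables can be read from the last $L$ quantized observations. So $v_j1_F$ is $\mathcal F_L$-measurable. As $|v_j|\le1$,
$$\begin{aligned}Ev_j^2=E[v_j(Y-g_\ell)]&\le E[v_j1_F(g_L-g_\ell)]+P(F^c)\\&\le\tfrac12Ev_j^2+\tfrac12\|g_L-g_\ell\|_2^2+P(F^c).\end{aligned}$$
By (3) and Markov's inequality,
$$Ev_j^2\le\Delta:=\|g_L-g_\ell\|_2^2+\frac{2Ma^\ell}{L-\ell}.$$

Write $A_MY-g_\ell=\xi+\zeta$, where
$$\xi=\frac1M\sum_{j=1}^M(Y-u_{M-j})\circ S^j,\qquad\zeta=\frac1M\sum_{j=1}^Mv_{M-j}\circ S^j.$$
Then $E\zeta^2\le\Delta$. Moreover,
$$u_{M-j}\circ S^j=E[Y\circ S^j\mid\mathcal F_\ell,\,Y\circ S^{j+1},\dots,Y\circ S^M].$$
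Taken in the order $j=M,\dots,1$, the summands of $\xi$ are therefore martingale differences, each with conditional range at most 1. The Azuma–Hoeffding inequality gives $P(|\xi|>\varepsilon)\le2e^{-2M\varepsilon^2}$.

Let $W=(|A_MY-g_\ell|-\varepsilon)_+$. We always have $W\le1$, and $W\le|\zeta|$ when $|\xi|\le\varepsilon$. Hence
$$EW^2\le\Delta+2e^{-2M\varepsilon^2}.$$

Finally, $|(A_JY)\circ S^j-A_JY|\le j/J$, so $|A_JY-A_JA_MY|\le M/J$. For $J\ge M/\varepsilon$, the $S$-invariance of $g_\ell$ gives
$$|A_JY-g_\ell|\le2\varepsilon+A_JW\le2\varepsilon+\big(A_J(W^2)\big)^{1/2}.$$
Apply the maximal ergodic inequality to $W^2$. ∎

## 3. Schedules satisfying (C1)

Assume (C1). For large $i$ we have $m_{i+C}\ge b_i\ge2^{m_i}$. It follows that $m_i\ge i$ and $m_{i+2C}\ge2^{b_i}$ for large $i$. Consequently, for large $i$,
$$\frac{m_ib_i}{m_{i+2C}-m_i}\le\frac{b_i^2}{2^{b_i}-b_i}\le\frac1{b_i}\le2^{-i}.\tag{4}$$

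Let $\mathcal C_i$ be generated by the stage-$i$ context at time 0. These $\sigma$-fields increase to $\sigma(X^-)$.

### 3.1 Sufficiency of (C1) and (C2)

Fix $P\in\mathcal M$, $B\in\mathcal B$ and $\varepsilon>0$. The martingale $\bar g_i=P(X_0\in B\mid\mathcal C_i)$ converges almost surely to $P(X_0\in B\mid X^-)$.

For large $i$, apply Proposition 4 to the stage-$i$ partition with
$$\ell=m_i,\qquad L=m_{i+2C},\qquad M=M_i=\min(m_i,\lfloor\varepsilon I_i\rfloor).$$
Each of the three terms in its bound is summable over $i$.

1. Since $\mathcal C_i=\mathcal F_\ell\subset\mathcal F_L\subset\mathcal C_{i+2C}$, the first term is at most $E\bar g_{i+2C}^2-E\bar g_i^2$. These differences have sum at most $2C$.
2. The second term is summable by (4).
3. The third term is summable because $M_i/\log i\to\infty$.

By Borel–Cantelli, almost surely $|\hat P_k(B)-\bar g_i|\le3\varepsilon$ for all large $i$ and all $k$ in stage $i$. Letting $\varepsilon\downarrow0$ along a sequence proves (c)⇒(a). The implication (a)⇒(b) is trivial.

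### 3.2 Proof of Corollary 2

Take any refining generating sequence of partitions, and use the $i$th one in stage $i$. Set $m_1=1$, $m_{i+1}=b_i$ and $J_k=k$. For $i\ge2$, start stage $i$ at an index $k_i>k_{i-1}$ so large that $\varphi(k)\ge2i^2b_i$ for all $k\ge k_i$. Conditions (C1) and (C2) hold.

At stage $i$, (3) and the maximal ergodic inequality give
$$P\Big(\sup_J\tau_J/J>i^2b_i\Big)\le i^{-2}.$$
So almost surely, for all large $i$ and all $k$ in stage $i$, we have $\lambda_k\le m_i+i^2b_ik\le k\varphi(k)$. ∎

### 3.3 Necessity of (C2) when (C1) holds

Suppose $I_i\le c\log i$ for infinitely many $i$, and put $q=2^{-1/(2c)}<1$. For such $i$, monotonicity gives $\sum_{j\le i}q^{I_j}\ge\sqrt i$. Hence $\sum_iq^{I_i}=\infty$.

Let the $X_t$ be independent, equal to $1$ with probability $q$ and to $0$ otherwise. Let $B$ be the atom of $\Pi_1$ containing $1$. Let $E_i$ be the event that the first $I_i$ samples at stage $i$ all equal $1$. We claim that
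$$P(E_i\mid\mathcal C_i)=q^{I_i}.$$

The stage-$i$ map $S$ preserves both $P$ and the context. We may therefore replace the samples by $Y,Y\circ S^{-1},\dots,Y\circ S^{-(I_i-1)}$. These are read at the successive *forward* occurrence times $0=\sigma_0<\sigma_1<\cdots$ of the context. The event $\{\sigma_j=t\}$ depends only on letters before time $t$. So each of these samples equals $1$ with conditional probability $q$, given the context and the earlier samples. This proves the claim.

Indices with $I_i>m_i$ contribute a finite amount to $\sum q^{I_i}$. Hence there is a set $D$ of large indices, all congruent modulo $2C$, with $I_i\le m_i$ on $D$ and $\sum_Dq^{I_i}=\infty$. For $i\in D$, put
$$E_i'=E_i\cap\{m_i+\tau_{I_i}\le m_{i+2C}\}\in\mathcal C_{i+2C}.$$
By (3) and (4), $\sum_DP(E_i\setminus E_i')<\infty$. Thus $\sum_DP(E_i'\mid\mathcal C_i)=\infty$ almost surely. By Lévy's conditional Borel–Cantelli lemma, infinitely many $E_i'$ occur almost surely.

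So $\hat P_k(B)=1$ infinitely often, while $P(X_0\in B\mid X^-)=q$. Statement (b) fails.

## 4. Generic divergence when (C1) fails

To complete Theorem 1, it remains to prove (2). Indeed, (2) applied to an atom of $\Pi_1$ and to its complement contradicts (b).

### 4.1 Reduction to periodic sequences

Refine the topology of $\mathcal X$ to a Polish topology with the same Borel sets in which every member of $\mathcal B$ is clopen [6, Section 13]. With the resulting weak topology, $\mathcal M$ is Polish. The ergodic laws form a dense $G_\delta$ subset of it [15].

For a finite word $z$, let $P_z$ be the law of its periodic repetition with a uniformly random phase. These laws are dense in $\mathcal M$. To see this, concatenate many independent samples of $X_0^{n-1}$ under $P$, with $n$ large. By the law of large numbers, the resulting $P_z$ approximates $P$ on any given finite family of bounded continuous functions of finitely many coordinates.

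**Lemma 5.** *For every nonempty open $V\subset\mathcal M$, there are a word $v$ containing $0$ and a number $\eta\in(0,1)$ with the following property. If $Q\in\mathcal M$ can be coupled with $P_v$ so that each coordinate differs with probability at most $\eta$, then $Q\in V$.*

*Proof.* In the product metric $\sum_t2^{-|t|}\min(1,d(x_t,y_t))$, such a coupling has expected distance at most $3\eta$. The bounded-Lipschitz distance between the two laws is then at most $3\eta$. Choose $P_z\in V$. Obtain $v$ by changing one letter of a sufficiently high power of $z$ to $0$, so that $P_v\in V$. Then take $\eta$ small. ∎

**Proposition 6.** *Suppose (C1) fails. For every nonempty open $V\subset\mathcal M$, every $x\in\mathcal X$, every $\delta\in(0,1)$ and every $k_0$, there is a word $z$ with $P_z\in V$ and*
$$P_z\big(\hat P_k(\{x\})>1-\delta\text{ for some }k\ge k_0\big)>1-\delta.$$

This implies (2), as follows. For each nonempty $U$ in a countable base of the refined topology, let
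$$O_{U,n}=\{\text{for some }k\ge n,\ \lambda_k<\infty\text{ and }\hat P_k(U)>1-1/n\}.$$
This event is open because the atoms are clopen. Hence $\{P:P(O_{U,n})>1-1/n\}$ is open, and it is dense by Proposition 6. By Baire's theorem, a generic $P$ is ergodic and belongs to all these sets. The events $O_{U,n}$ decrease in $n$, so such a $P$ gives each of them probability one. This is (2).

### 4.2 Selecting stages

**Lemma 7.** *Suppose (C1) fails. For all positive integers $N,R$, there are arbitrarily late stages $i_1<\dots<i_N$ such that $m_{i_N}\le b_{i_1}^{1/R}$ and one of the following holds:*

*(I) Their consecutive lengths differ by at least $R$.*

*(II) Their lengths are equal, and hence their partitions are strictly refining.*

*Proof.* Put $n=N^2R$. If $m_{i+n}>b_i^{1/R}$ for all large $i$, then for large $i$
$$m_{i+2n}>2^{m_{i+n}/R}>2^{b_i^{1/R}/R}\ge b_i,$$
which is (C1). So $m_{i+n}\le b_i^{1/R}$ for infinitely many $i$.

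For such an $i$, consider the stages $i,\dots,i+n-1$. Either $N$ of them have the same length, or at least $NR$ distinct lengths occur. In the latter case take every $R$th length. The required inequality holds because $m_i$ and $b_i$ are nondecreasing. ∎

### 4.3 Proof of Proposition 6

We build a periodic sequence from random rows. The rows are repeated so that, at each of $N$ stages, nearly all the samples are copies of a bounded number of letters. Each stage then has a fixed positive chance of sampling almost nothing but $x$, and these chances are essentially independent.

**Step 1: cells.** Take $v$ and $\eta$ from Lemma 5, with $\eta\le\delta/6$. Let $\mathcal A$ consist of $0$, $1$, $x$ and the letters of $v$. Fix an integer $s>1/\eta$ and put $h=(s+1)|v|$. Choose a multiple $K$ of $|v|$ with $h+5+s\le\eta K$.

Let $\mathcal W$ be the set of words in $\mathcal A^{K-h-5}$ that differ in at most $s$ places from the last $K-h-5$ letters of $v^{K/|v|}$. Put $q=|\mathcal W|\ge2$. A *cell* is a word of length $K$ of the form
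$$0\,1^h\,0\,\alpha\,\beta\,0\,w,\qquad\alpha,\beta\in\mathcal X,\quad w\in\mathcal W.$$
Call $1^h$ its *marker*, $\alpha$ its *address*, $\beta$ its *tag* and $w$ its *body*.

A cell differs from $v^{K/|v|}$ in at most $\eta K$ places. So $P_z\in V$ for every concatenation $z$ of cells. Also, any $h$ consecutive letters of a body include a $0$, since the corresponding letters of $v^{K/|v|}$ include at least $s+1$ zeros.

Call a position in a cell *free* if it lies in the body and fewer than $s$ of the body's changes precede it. At a free position, the preceding part of the body followed by $x$ extends to a member of $\mathcal W$.

Choose a uniform body and an independent uniform position in it. Given that there are exactly $s$ changes and that the position is not one of them, it follows all of them with probability $1/(s+1)$. Hence a uniform position in the whole cell is free with probability at least $1-2\eta$.

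**Step 2: parameters.** Put
$$\gamma=(sq^4)^{-s}\,4^{-2q}.$$
Choose $N$ with $(1-\gamma)^N\le\eta$. Then choose a multiple $R\ge2K$ of $K$ such that
$$\rho:=2^{R/K}\ge\max(s,\,3qN/\eta).$$

Apply Lemma 7. Denote the partition, length and first sample size of stage $i_j$ by $\Sigma_j$, $n_j$ and $J^{(j)}$. Take the stages so late that they begin after $k_0$, that $\Sigma_1$ separates the points of $\mathcal A$, and that
$$n_1\ge NRK,\qquad2^{2-n_1/(2K)}\le\eta.$$
Put $a=|\Sigma_1|$ and $d_j=\lfloor n_j/K\rfloor$.

**Step 3: rows.** A *row* consists of $a^{d_1-1}$ cells. Its length is $L=Ka^{d_1-1}$, and we call its positions $0,\dots,L-1$ *columns*. By Lemma 7,
$$n_N/L\le a^{\,n_1/R-n_1/K+2}\le\eta.\tag{5}$$

Choose one representative of each atom of $\Sigma_1$. In every row, let the addresses follow the same cyclic de Bruijn sequence of order $d_1-1$ on these representatives. Thus any $d_1-1$ cyclically consecutive addresses determine their location in the row.

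The bodies are independent and uniform on $\mathcal W$. The tags depend on the case in Lemma 7.

- In case (I), all tags are $0$. Put $D_j=q^{d_j}$.
- In case (II), assign to each $j=2,\dots,N$ its own $R$ residue classes of cell numbers modulo $d_1$. In cells of these classes, the tag is an independent fair choice between two fixed points that share an atom of $\Sigma_{j-1}$ but not of $\Sigma_j$. All other tags are $0$. Put $D_j=q^{d_1}2^{R(j-1)}$.

Set $D_0=1$ and $D_{N+1}=\rho D_N$. In both cases, each ratio $D_j/D_{j-1}$ is an integer and is at least $\rho$.

We will use the following synchronization property.

> In any concatenation of rows, two windows of length $n_j$ that agree under $\Sigma_j$ are displaced by a multiple of $L$.

Indeed, the windows agree under $\Sigma_1$. Runs of $h$ letters in the $\Sigma_1$-atom of $1$ occur only at markers. Each window contains at least $d_1-1$ whole cells. The markers force a displacement divisible by $K$, and the addresses then force one divisible by $L$.

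**Step 4: repetition.** Draw independent rows $Z_r$ for $0\le r<D_{N+1}$. For $1\le j\le N$, let $H_j$ be the least member of $\{1,2,4,\dots\}$ with $sH_j\ge J^{(j)}$. Put $H_0=1$ and $H_{N+1}=H_N$. Each $H_{j-1}$ divides $H_j$, and
$$H_j-1<2J^{(j)}/s\qquad(1\le j\le N).\tag{6}$$

A *$j$-group* is an interval of row indices of the form $[tD_j,(t+1)D_j)$, with $t$ an integer. Define a word $z(G)$ for each group $G$ recursively. For a $0$-group, put $z(\{r\})=Z_r$. For a $j$-group, concatenate the words of its $(j-1)$-groups in increasing order, and repeat the result $H_j/H_{j-1}$ times. Each row indexed by a $j$-group $G$ then occurs exactly $H_j$ times in $z(G)$.

Let $z$ be the word of the single $(N+1)$-group. For every outcome of the rows, $P_z\in V$.

**Step 5: a successful stage exists with high probability.** Place the origin uniformly in $z$. It lies in column $c$ of a copy of a row $Z_u$. The variables $u$ and $c$ are uniform, independent of each other, and independent of the rows.

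Let $G_j$ be the $j$-group containing $u$, and let $G_j'=G_j-D_j$. By (5) and Step 1, the following all hold with probability at least $1-3\eta-N/\rho$:

- $c\ge n_N$;
- column $c$ is free in $Z_u$;
- $G_j'\subset G_{j+1}$ for $1\le j\le N$.

Condition on values of $u$, $c$ and $Z_u$ with these properties. The other rows remain independent, with their original law.

Call $r\ne u$ a *$j$-match* if $Z_r$ and $Z_u$ agree under $\Sigma_j$ on the columns $[c-n_j,c)$. Let $p_j$ be the probability of this event.

This window contains at least $d_j-1$ whole cells and meets at most $d_j+2$ cells. So the bodies agree on it with probability between $q^{-d_j-2}$ and $q^{-d_j+1}$. In case (II), the window contains $d_1$ or $d_1+1$ consecutive tags, and these agree under $\Sigma_j$ with probability $2^{-R(j-1)}$ or half of that. In both cases,
$$q^{-3}\le D_jp_j\le q.\tag{7}$$
In particular $p_j\le q/\rho\le1/2$. Since $c$ is free, a $j$-match has $x$ in column $c$ with conditional probability at least $1/q$.

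Put $F_0=\{u\}$ and $F_j=G_j\cup G_j'$, so that $F_{j-1}\subset G_j$. Let $\Gamma_j$ be the event that $F_j\setminus F_{j-1}$ contains exactly $s$ $j$-matches, all of which lie in $G_j'$ and have $x$ in column $c$.

The events $\Gamma_1,\dots,\Gamma_N$ depend on disjoint sets of rows, so they are independent. Use (7), the bound $\binom Ds\ge(D/s)^s$, and the inequality $1-p\ge4^{-p}$ for $0\le p\le1/2$. They give
$$\Pr(\Gamma_j)\ge\binom{D_j}{s}\Big(\frac{p_j}q\Big)^s(1-p_j)^{2D_j}\ge\gamma.$$
Also, $F_{j-1}\setminus\{u\}$ contains a $j$-match with probability at most $2D_{j-1}p_j\le2q/\rho$.

Call $j$ *successful* if $\Gamma_j$ occurs and $F_{j-1}\setminus\{u\}$ contains no $j$-match. Removing the conditioning, the probability that no $j$ is successful is at most
$$3\eta+(1-\gamma)^N+N(1+2q)/\rho\le5\eta<\delta.$$

**Step 6: the estimate at a successful stage.** Let $j$ be successful. By synchronization, the earlier occurrences of the current context are exactly at column $c$ of earlier copies of row $u$ and of the $j$-matches.

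The origin lies in a copy of $z(G_j)$. Since $G_j'\subset G_{j+1}$, that copy is immediately preceded by a copy of $z(G_j')$, which supplies $sH_j\ge J^{(j)}$ occurrences. So the $J^{(j)}$ most recent occurrences all lie in these two copies.

At most $H_j-1$ of them come from row $u$. Every other one yields the sample $x$. By (6), at the first index $k$ of stage $i_j$,
$$\hat P_k(\{x\})>1-2/s>1-\delta.$$

Thus the probability in Proposition 6, averaged over the rows, exceeds $1-\delta$. Some outcome of the rows gives the required word $z$. This completes the proofs of Proposition 6 and Theorem 1. ∎

## 5. Forward estimation: proof of Theorem 3

In this section $\mathcal X$ is finite and $a=|\mathcal X|\ge2$.

### 5.1 Thin sets of times suffice

At time $n$, use the estimate shifted to time $n$, with
$$\ell=\lceil\tfrac14\log_an\rceil,\qquad J=\lceil\sqrt n\,\rceil.$$
If it cannot be computed from $X_0^{n-1}$, use the uniform distribution. By (3), this exception has probability $O(n^{-1/4})$.

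Fix $x$ and $\varepsilon>0$, and put $g_j=P(X_0=x\mid X_{-j}^{-1})$. Apply Proposition 4 with $L=n$ and $M=\lfloor\varepsilon J\rfloor$, and apply Chebyshev's inequality to $g_n-g_\ell$. By stationarity,
$$P\big(|f_n(x)-P(X_n=x\mid X_0^{n-1})|>4\varepsilon\big)\le\frac2{\varepsilon^2}\sum_{\ell<j\le n}\|g_j-g_{j-1}\|_2^2+O(n^{-1/4}).$$

Sum this over $n$ in a thin set $\Lambda$. The terms $n^{-1/4}$ are summable. A given $j$ occurs only for $n\in[j,a^{4j}]$, and this interval contains a bounded number of elements of $\Lambda$. Finally, $\sum_j\|g_j-g_{j-1}\|_2^2\le1$. The total is finite, and Borel–Cantelli proves universality.

### 5.2 Universal schemes must forecast rarely

**Lemma 8.** *Fix a universal scheme, a nonempty open $V_0\subset\mathcal M$ and $\delta>0$. There are $Q\in V_0$ and an integer $N$ such that, for all large $n$,*
$$Q(\text{more than }N\text{ forecasts are issued in }[n,2^n])\le\delta.$$

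*Proof.* Call a word $w$ *bad for $P$* if $P(w)>0$ and, after seeing $w$, the scheme issues a forecast that differs from $P(\cdot\mid w)$ by more than $1/3$ in some coordinate. Let $e_m(P)$ be the $P$-probability that $X_0^{t-1}$ is bad for some $t\ge m$.

Finitely many bad words remain bad under a small change of $P$. So $e_m$ is lower semicontinuous. By universality, the closed sets $\{e_m\le\delta/4\}$ cover the ergodic laws. By Baire's theorem, there are $m$ and a nonempty open $V\subset V_0$ on which $e_m\le\delta/4$.

Take $v$ and $\eta$ for $V$ from Lemma 5. Define $Q$ by drawing a sequence from $P_v$ and independently replacing each letter, with probability $\eta/2$, by a uniform letter. Then $Q\in V$. Given the phase, the letters are independent, and each value has probability between $\theta=\eta/(2a)$ and $1-\theta$.

Choose $c>0$ with $2^{12c}(1-\theta)<1$. For large $n$, put $n'=\lfloor2^{cn}\rfloor$ and $L=|v|(n')^2$. Draw a word $Z$ of length $L$ from $Q$. With probability tending to one:

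1. $P_Z\in V$;
2. the $L$ cyclic windows of length $n$ in $Z$ are distinct.

The first assertion follows from the law of large numbers and Lemma 5. For the second, equality of two windows imposes $n$ equations between letters. Each equation shares a variable with at most two others, so at least $n/3$ of them involve disjoint pairs. The probability that some two windows agree is therefore at most $L^2(1-\theta)^{n/3}$, which tends to zero.

Let $G$ be the event that, at some time $t\in[n,n']$, the scheme issues a forecast with $f_t(X_t)\le1/2$. If assertion 2 holds, then under $P_Z$ any $n$ consecutive letters determine the next one. So on $G$ a bad word of length at least $n$ occurs. When both assertions hold and $n\ge m$, it follows that $P_Z(G)\le\delta/4$.

On the other hand, a segment of $Z$ that does not wrap around has the same law as under $Q$. Hence $E[P_Z(G)]\ge(1-n'/L)Q(G)$, and so
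$$Q(G)\le\delta/4+o(1).$$

Every forecast gives probability at most $1/2$ to some letter. Under $Q$, that letter comes next with conditional probability at least $\theta$. Conditioning successively at the forecast times gives
$$Q\big(G^c\cap\{\text{at least }N_0\text{ forecasts in }[n,n']\}\big)\le(1-\theta)^{N_0}.$$
Choose $N_0$ with $(1-\theta)^{N_0}\le\delta/8$. Then, for all large $n$, the $Q$-probability of at least $N_0$ forecasts in $[n,2^{cn}]$ is at most $\delta/2$.

For large $n$, the intervals $[n,2^{cn}]$ and $[n',2^{cn'}]$ cover $[n,2^n]$. Take $N=2N_0$. ∎

**Necessity in (i).** If the forecast times form a deterministic set $\Lambda$, Lemma 8 with $\delta=1/2$ gives $|\Lambda\cap[n,2^n]|\le N$ for all large $n$. So $\Lambda$ is thin.

**Proof of (ii).** Let $\exp_r$ be the $r$-fold iterate of $n\mapsto2^n$. The events
$$O_r=\{\nu(\exp_rn)\le2n\text{ for some }n\ge r\}$$
are open and decrease in $r$.

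The interval $[n,\exp_rn]$ is a union of $r$ intervals of the form $[y,2^y]$. Apply Lemma 8 with $\delta<r^{-2}$. In any nonempty open set it gives a law $Q$ such that, for all large $n$,
$$Q\big(\nu(\exp_rn)\le n+rN\big)>1-1/r.$$
Hence the open set $\{P:P(O_r)>1-1/r\}$ is dense.

A generic $P$ is ergodic and belongs to all these sets, so it gives every $O_r$ probability one. Fix $j$. On $\bigcap_rO_r$, for every $r>j$ there is $n\ge r$ such that $t=\exp_rn$ satisfies
$$\frac{\nu(t)}{\log^{(j)}t}\le\frac{2n}{2^n}.$$
Letting $r\to\infty$ proves (ii). ∎
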